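\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}

\title{Equitable list coloring with $\Delta$ colors\\ up to an additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$, let $G$ be an $n$-vertex graph with maximum degree at most $r$ and
no $K_{r+1}$, and give each vertex a list of $r$ colors. The list version of the
Chen--Lih--Wu Conjecture says that, unless $r$ is odd and $K_{r,r}\subseteq G$,
the graph can be properly colored from its lists with no color used more than
$\lceil n/r\rceil$ times. It goes back to Kostochka, Pelsmajer and West (2003).

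We prove this conjecture, for every $r$ and every graph, up to an additive error
that does not depend on $n$: there is a coloring that uses no color more than
$\lceil n/r\rceil+r-1$ times. We also prove the bound $n/(r-2)+6$. So the error
is at most an absolute constant when $n\le r^2$, and it is always less than
$\sqrt{2n/r}+6$. The main result follows from a more general theorem, in which
each list need only be as long as the degree of its vertex.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $V(G)$ for the vertex set of a graph
$G$, $|G|$ for its order and $\Delta(G)$ for its maximum degree. A vertex $v$ has
neighborhood $N(v)$ and degree $d(v)$. For $X\subseteq V(G)$ we put
$\|v,X\|:=|N(v)\cap X|$.

A proper $r$-coloring is \emph{equitable} if its class sizes differ by at most
one. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, every graph with
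$\Delta(G)<r$ has such a coloring. Shorter proofs were found by Kierstead and
Kostochka~\cite{KK08} and by DeBiasio~\cite{DeB}. Chen, Lih and Wu~\cite{CLW}
proposed that, as in Brooks' Theorem, one color can almost always be saved.

\begin{conjecture}[Chen, Lih \& Wu]\label{conj:CLW}
Let $G$ be $r$-colorable with $\Delta(G)\le r$. Then $G$ has an equitable
$r$-coloring, unless $r$ is odd and $K_{r,r}\subseteq G$.
\end{conjecture}

The literature contains proofs for $r=3$~\cite{CLW}, for $r=4$~\cite{KK4}, for
bipartite graphs~\cite{LW}, for $r\ge|G|/4$~\cite{KK15}, and for large graphs with
$r$ linear in $|G|$~\cite{CLSW}. The survey~\cite{survey} discusses further cases.

Our subject is the list version of this problem. A \emph{list assignment} $L$
gives each vertex $v$ a finite set $L(v)$ of colors; it is an \emph{$r$-list
assignment} if all these sets have size $r$. An \emph{$L$-coloring} is a proper
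coloring in which every vertex gets a color from its own list. Following
Kostochka, Pelsmajer and West~\cite{KPW}, call $G$ \emph{equitably
$r$-choosable} if for each $r$-list assignment $L$ it has an $L$-coloring whose
classes have size at most $\lceil|G|/r\rceil$. They conjectured that this holds
whenever $\Delta(G)<r$. Kierstead and Kostochka~\cite{KK13} verified it for
$\Delta(G)\le7$, and showed that lists of size $\Delta(G)+2$ suffice when
$|G|\ge\Delta(G)^3$.

For lists of size $\Delta(G)$, the mere existence of an $L$-coloring is a theorem
of Vizing~\cite{Viz} and of Erd\H{o}s, Rubin and Taylor~\cite{ERT}:
\begin{equation}\label{eq:brooks}
\begin{gathered}
\text{if $r\ge3$, $\Delta(G)\le r$ and $K_{r+1}\nsubseteq G$,}\\
\text{then $G$ has an $L$-coloring for every $r$-list assignment $L$.}
\end{gathered}
\end{equation}
The equitable analogue of~\eqref{eq:brooks} was conjectured for connected graphs
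in~\cite{KPW}. Kierstead, Kostochka and Xiang~\cite{KKX} stated it for all graphs,
together with a refinement that limits the number of largest classes.

\begin{conjecture}[\cite{KPW,KKX}]\label{conj:list}
Let $r\ge3$, $\Delta(G)\le r$ and $K_{r+1}\nsubseteq G$. Then $G$ is equitably
$r$-choosable, unless $r$ is odd and $K_{r,r}\subseteq G$.
\end{conjecture}

Conjecture~\ref{conj:list} was proved for $r\ge|G|/2$ in~\cite{KPW}. The main
result of~\cite{KKX} is that it holds when $r\ge9$ and $G$ is planar or, more
generally, when $r\ge9$ and every bipartite subgraph of $G$ with $m\ge3$ vertices
has at most $2m-4$ edges.

We do not prove Conjecture~\ref{conj:list} exactly. We prove it for all graphs and
all $r$, up to an error that is independent of the order of the graph.

\begin{thm}\label{thm:main}
Let $r\ge3$, and let $G$ be an $n$-vertex graph with $\Delta(G)\le r$ and
$K_{r+1}\nsubseteq G$. For every $r$-list assignment $L$, there is an $L$-coloring
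of $G$ in which every class has at most $\lceil n/r\rceil+r-1$ vertices.
\end{thm}

We know of no earlier bound of the form $n/r+o(n)$ in this generality, even for a
fixed $r$. Since Theorem~\ref{thm:main} makes no exception for $K_{r,r}$, some
error term is necessary when $r$ is odd. If $r$ is large compared with $n/r$, then
the next bound is better.

\begin{thm}\label{thm:count}
Under the hypotheses of Theorem~\ref{thm:main}, there is an $L$-coloring of $G$ in
which every class has fewer than $\frac{n}{r-2}+6$ vertices.
\end{thm}

Put $x:=n/r$. If $r-2\le\sqrt{2x}$ then $\lceil x\rceil+r-1<x+\sqrt{2x}+2$.
Otherwise $\frac{n}{r-2}=x+\frac{2x}{r-2}\le x+\sqrt{2x}$. So
Conjecture~\ref{conj:list} holds asymptotically as $n/r\to\infty$, uniformly
in~$r$.

\begin{corollary}\label{cor:asym}
Under the hypotheses of Theorem~\ref{thm:main}, there is an $L$-coloring of $G$ in
which every class has fewer than $n/r+\sqrt{2n/r}+6$ vertices.
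\end{corollary}

On average there is no error at all. Apply Theorem~\ref{thm:main} to $k$ disjoint
copies of $G$, each with the lists $L$, and choose one copy uniformly at random.
In the resulting $L$-coloring of $G$, every class has expected size at most
$n/r+r/k$. The probability distributions on the $L$-colorings of $G$ form a
compact set, so letting $k\to\infty$ gives the following.

\begin{corollary}\label{cor:frac}
Under the hypotheses of Theorem~\ref{thm:main}, there is a random $L$-coloring of
$G$ in which every class has expected size at most $n/r$.
\end{corollary}

To prove Theorem~\ref{thm:main} by induction, we need a statement that allows
lists of different sizes. Call a pair $(G,L)$ \emph{admissible} if $G$ has an
$L$-coloring and $|L(v)|\ge d(v)$ for all $v\in V(G)$. Our most general result is
this.

\begin{thm}\label{thm:local}
Let $r$ and $s$ be positive integers, and let $(G,L)$ be admissible with
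$\Delta(G)\le r$ and $|G|\le rs$. Suppose that
\begin{equation}\label{eq:H}
\sum_{v\in I}|L(v)|\ge|G|\quad\text{for every independent set $I$ with $|I|=s$.}
\end{equation}
Then $G$ has an $L$-coloring in which every class has at most $s+r-1$ vertices.
\end{thm}

Theorem~\ref{thm:main} is the case $s=\lceil n/r\rceil$: the pair $(G,L)$ is
admissible by~\eqref{eq:brooks}, and the sum in~\eqref{eq:H} equals $rs\ge n$.

As in~\cite{HS,KK08}, we shift vertices along paths of an auxiliary digraph, and
we use induction after deleting some color classes that dominate the rest of the
graph. The usual counting of solo neighbors needs a vertex to have fewer neighbors
than colors, and we do not use it for Theorem~\ref{thm:local}. Instead we
interpolate between a coloring in which certain colors are used too rarely and one
in which they are used as often as possible. The vertices of the first coloring
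are pinned one at a time. A pinned vertex may move to another class, but its old
color stays reserved for it, and this lets us balance the classes while keeping
them dominating. Theorem~\ref{thm:count} is proved by counting solo neighbors.

\bigskip
\noindent\textbf{Notation.}
We mostly follow~\cite{KKX}. Let $\Gamma$ be a finite set of colors containing all
the lists, and let $f$ be an $L$-coloring. For $\gamma\in\Gamma$ and
$\Lambda\subseteq\Gamma$, put $\wt\gamma=\wt\gamma(f):=f^{-1}(\gamma)$ and
$\wt\Lambda=\wt\Lambda(f):=f^{-1}(\Lambda)$. The \emph{classes of $\Lambda$} are
the possibly empty sets $\wt\gamma$ with $\gamma\in\Lambda$. A \emph{partial
$L$-coloring} is an $L$-coloring of an induced subgraph; its \emph{size} is the
number of colored vertices.

A vertex $v$ is \emph{movable} to $\gamma$ if $\gamma\in L(v)$,
$v\notin\wt\gamma$ and $\|v,\wt\gamma\|=0$. The digraph $H=H(f)$ on $\Gamma$ has
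an arc $\beta\gamma$ if some vertex of $\wt\beta$, called a \emph{witness}, is
movable to $\gamma$. To \emph{shift} along a directed path
$\gamma_1\dots\gamma_k$ of $H$, we move one witness of each arc
$\gamma_j\gamma_{j+1}$ to $\wt\gamma_{j+1}$. This gives an $L$-coloring. If $k>1$
then $\wt\gamma_1$ loses a vertex, $\wt\gamma_k$ gains one, and no other class
changes its size. Paths may be trivial, so every color is reachable from itself.

\section{Set-up for the proof of Theorem~\ref{thm:local}}

Our first lemma says that a partial coloring can be completed without shrinking
any class. Its proof is a form of the color-swapping argument familiar from
results related to Brooks' Theorem.

\begin{lem}\label{lem:extend}
Let $(G,L)$ be admissible and let $h$ be a partial $L$-coloring. Then $G$ has an
$L$-coloring $f$ with $|f^{-1}(\gamma)|\ge|h^{-1}(\gamma)|$ for every color
$\gamma$.
\end{lem}

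\begin{proof}
Fix an $L$-coloring $g$ of $G$. Among the partial $L$-colorings that satisfy the
required inequalities, choose $f$ of maximum size and, subject to this, agreeing
with $g$ on as many vertices as possible. Suppose some vertex $p$ is uncolored.
Then every color of $L(p)$ appears on $N(p)$. As $d(p)\le|L(p)|$, each appears
exactly once. Let $q$ be the neighbor of $p$ with $f(q)=g(p)$. Uncolor $q$, and
give $p$ the color $g(p)$. No class changes its size. Since $g(q)\ne g(p)$, the
new partial coloring agrees with $g$ on one more vertex, a contradiction.
\end{proof}

Fix $r$ and $s$. Let $(G,L)$ be a counterexample to Theorem~\ref{thm:local} whose
lists lie in a set $\Gamma$ that is as small as possible. Put $V:=V(G)$ and
$n:=|G|$. Then $V\ne\emptyset$, and so $\Gamma\ne\emptyset$.

Let $f$ be an $L$-coloring and let $\emptyset\ne\Lambda\subseteq\Gamma$. We say
that $\Lambda$ is \emph{dominating} in $f$ if
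\[
\|v,\wt\Lambda\|\ge|L(v)\cap\Lambda|\quad\text{for all }v\in V\sm\wt\Lambda,
\]
and that $\Lambda$ is a \emph{source} of $f$ if no vertex of $V\sm\wt\Lambda$ is
movable to a color of $\Lambda$. Every source is dominating. If $\Lambda$ is
dominating in $f$ and $\wt\Lambda(f)\subseteq\wt\Lambda(f')$, then $\Lambda$ is
dominating in $f'$; sources need not have this property. Call $\Lambda$
\emph{small} if it is a source of some $L$-coloring $g$ with
$|\wt\Lambda(g)|<s|\Lambda|$.

\begin{lem}\label{lem:reduce}
Suppose $\Theta$ is dominating in $f$, and every class of $\Theta$ has at most
$s+r-1$ vertices. Then there is an independent set $I\subseteq V\sm\wt\Theta$ with
$|I|=s$ and
\[
\sum_{v\in I}|L(v)\cap\Theta|>|\wt\Theta|.
\]
In particular, $|\wt\Theta|<s|\Theta|$.
\end{lem}

\begin{proof}
Suppose there is no such $I$. Put $G':=G-\wt\Theta$ and $L'(v):=L(v)\sm\Theta$.
The restriction of $f$ is an $L'$-coloring of $G'$. As $\Theta$ is dominating,
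$|L'(v)|\ge d(v)-\|v,\wt\Theta\|=d_{G'}(v)$ for all $v\in V(G')$. So $(G',L')$ is
admissible. If $I$ is an independent set of size $s$ in $G'$, then
by~\eqref{eq:H},
\[
\sum_{v\in I}|L'(v)|=\sum_{v\in I}|L(v)|-\sum_{v\in I}|L(v)\cap\Theta|
\ge n-|\wt\Theta|=|G'|.
\]
Also $\Delta(G')\le r$ and $|G'|\le rs$. By the minimality of $\Gamma$, the graph
$G'$ has an $L'$-coloring whose classes have at most $s+r-1$ vertices. Adding the
classes of $\Theta$ gives such a coloring of $G$, a contradiction. The last
statement holds because the displayed sum in the lemma is at most $s|\Theta|$.
\end{proof}

\begin{lem}\label{lem:small}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Theta$ is dominating in an $L$-coloring in which every class of
$\Theta$ has at most $s+r-1$ vertices, then $\Theta$ contains a small set.
\item $\Gamma$ contains a small set.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) put $t:=s+r-1$. For (b) put $\Theta:=\Gamma$ and $t:=\max\{n,s\}$. In both
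cases there is an $L$-coloring in which $\Theta$ is dominating and every class of
$\Theta$ has at most $t$ vertices. Among these colorings, choose $f$ so that
\begin{equation}\label{eq:pot}
\sum_{\gamma\in\Theta}\min\{|\wt\gamma|,s\}
\end{equation}
is maximum. Call $\gamma\in\Theta$ \emph{light} if $|\wt\gamma|<s$.

Some color is light. In case (a) this follows from Lemma~\ref{lem:reduce}. In
case (b), suppose no color is light. Applying~\eqref{eq:H} to $s$ vertices of one
class gives $n\le s|\Gamma|$. Then every class has exactly $s$ vertices, and
$(G,L)$ is not a counterexample.

Let $\Lambda$ be the set of colors from which a light color is reachable in the
subdigraph $H[\Theta]$. Consider $\alpha\in\Lambda$ and a path $Q$ in $H[\Theta]$
from $\alpha$ to a light color. If $|\wt\alpha|>s$, shift along $Q$. If instead
some $v\in V\sm\wt\Theta$ is movable to $\alpha$, shift along $Q$ and move $v$ to
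$\wt\alpha$. In both cases $\wt\Theta$ loses no vertex, so $\Theta$ remains
dominating. The only class that grows was light, so all classes of $\Theta$ still
have at most $t$ vertices. But \eqref{eq:pot} increases, a contradiction.

Thus all classes of $\Lambda$ have at most $s$ vertices, and no vertex of
$V\sm\wt\Theta$ is movable to a color of $\Lambda$. By the definition of
$\Lambda$, neither is any vertex of $\wt\Theta\sm\wt\Lambda$. So $\Lambda$ is a
source of $f$. As it contains a light color, it is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

Using Lemma~\ref{lem:small}(b), choose an inclusion-minimal small set $\Lambda$,
and put $a:=|\Lambda|$. Fix an $L$-coloring $g$ of which $\Lambda$ is a source,
with
\[
\wt\Lambda(g)=\{z_1,\dots,z_m\}\quad\text{and}\quad m<as.
\]
For $0\le i\le m$, let $\mu_i$ be the maximum size of a partial $L$-coloring that
uses only colors of $\Lambda$ and gives $z_j$ the color $g(z_j)$ for every
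$j\le i$.

\begin{lem}\label{lem:index}
There is an index $i$ such that $\mu_i\le as+r-1$, and $\mu_i\ge as$ or $i=0$.
\end{lem}

\begin{proof}
If $\mu_0<as$, take $i=0$. Otherwise let $i$ be the largest index with
$\mu_i\ge as$. Since $\Lambda$ is a source of $g$, we have $\mu_m=m<as$. So $i<m$.
Take a partial coloring that attains $\mu_i$. Uncolor the neighbors of $z_{i+1}$
that have color $g(z_{i+1})$, and give this color to $z_{i+1}$. At most $r$
vertices are uncolored. None of them is among $z_1,\dots,z_i$, because $g$ is
proper. Hence $\mu_i-r\le\mu_{i+1}\le as-1$.
\end{proof}

Fix such an $i$, and put $\mu:=\mu_i$ and $P:=\{z_1,\dots,z_i\}$. The vertices of
$P$ are \emph{pinned}, and $g(z)$ is the \emph{home} of a pinned vertex $z$. An
$L$-coloring $f$ of $G$ \emph{respects} $P$ if
\begin{equation}\label{eq:respect}
f(z)\in\Lambda\quad\text{and}\quad g(z)\notin f(N(z))\qquad\text{for all }z\in P.
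\end{equation}
So a pinned vertex need not have its home color, but no neighbor may take that
color. To \emph{send $z$ home} is to recolor it with $g(z)$.

\begin{lem}\label{lem:respect}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ respects $P$, then sending a pinned vertex home yields an
$L$-coloring that respects $P$ and has the same set $\wt\Lambda$.
\item The maximum of $|\wt\Lambda(f)|$ over all $L$-colorings $f$ that respect $P$
equals $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from~\eqref{eq:respect} and the fact that adjacent pinned
vertices have different homes.

For (b), suppose $f$ respects $P$. Sending all pinned vertices home and
restricting to $\wt\Lambda$ shows that $|\wt\Lambda(f)|\le\mu$. Conversely, for
$v\in V\sm P$ put $L'(v):=L(v)\sm g(N(v)\cap P)$. Then
$|L'(v)|\ge d_{G-P}(v)$, and $g$ restricts to an $L'$-coloring of $G-P$. So
$(G-P,L')$ is admissible. A partial coloring that attains $\mu$ restricts to a
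partial $L'$-coloring of $G-P$. By Lemma~\ref{lem:extend}, some $L'$-coloring of
$G-P$ uses colors of $\Lambda$ on at least $\mu-|P|$ vertices. Giving each pinned
vertex its home color, we get an $L$-coloring that respects $P$ and has
$|\wt\Lambda|\ge\mu$.
\end{proof}

Choose an $L$-coloring $f$ that respects $P$ so that
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $|\wt\Lambda|=\mu$, and subject to this,
\item\label{O2} the sequence of sizes of the classes of $\Lambda$, listed in
non-increasing order, is lexicographically least.
\end{enumerate}
Let $\ell$ be the least size of a class of $\Lambda$. Let $t$ be the least integer
such that $t\ge\max\{s,\ell\}$ and no class of $\Lambda$ has exactly $t+1$
vertices. Put
\[
\Theta:=\{\gamma\in\Lambda:|\wt\gamma|\le t\}\quad\text{and}\quad
\Phi:=\Lambda\sm\Theta.
\]
Then $\Theta\ne\emptyset$, and every class of $\Phi$ has at least $t+2$ vertices.

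\begin{lem}\label{lem:t}
$t\le s+r-1$.
\end{lem}

\begin{proof}
First suppose $\ell\ge s$. Then some class of $\Lambda$ has exactly $t$ vertices,
and each of the other $a-1$ classes has at least $s$. So
$t+(a-1)s\le\mu\le as+r-1$, as required. Now suppose $\ell<s$. Then each of
$s+1,\dots,t$ is the size of a class. As $n\le rs$, at most $r-1$ classes have
more than $s$ vertices. So $t-s\le r-1$.
\end{proof}

We will use the following consequence of~\ref{O2}.
\begin{equation}\label{eq:lex}
\parbox{0.84\textwidth}{There is no $L$-coloring that respects $P$, satisfies
\ref{O1}, and arises from $f$ in such a way that one class of $\Phi$ loses a
vertex, the other classes of $\Phi$ are unchanged, and each class of $\Theta$
grows by at most one.}
\end{equation}
Indeed, suppose the class that loses a vertex had size $h\ge t+2$. In the new
coloring all classes of $\Theta$ have at most $t+1<h$ vertices. So there is one
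class fewer of size $h$, and the larger classes are unchanged. This
contradicts~\ref{O2}.

\begin{lem}\label{lem:home}
If $z\in P$ and $g(z)\in\Theta$, then $f(z)\in\Theta$.
\end{lem}

\begin{proof}
Otherwise $f(z)\in\Phi$. By Lemma~\ref{lem:respect}(a), sending $z$ home
contradicts~\eqref{eq:lex}.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:dom}
$\Theta$ is dominating in $f$.
\end{lem}

\begin{proof}
Suppose some $v\in V\sm\wt\Theta$ has $\|v,\wt\Theta\|<|C|$, where
$C:=L(v)\cap\Theta$. Form a multigraph $M$ on the vertex set $\Lambda$, with one
edge $e_u$ for each $u\in N(v)\cap\wt\Theta$, as follows. If $u$ is pinned, then
$e_u$ joins $f(u)$ and $g(u)$; it is a loop if these colors are equal. If $u$ is
not pinned, then $e_u$ is a loop at $f(u)$.

As $M$ has fewer than $|C|$ edges, some component $K$ of $M$ has fewer than
$|V(K)\cap C|$ edges. Being connected, $K$ has at least $|V(K)|-1$ edges. So
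$V(K)\subseteq C$ and $K$ is a tree, possibly with a single vertex. In particular,
$K$ has no loops and no parallel edges, and each of its edges comes from a pinned
vertex. Since $K$ has more vertices than edges, there is $\gamma\in V(K)$ such
that $\gamma\ne g(u)$ for every edge $e_u$ of $K$. We claim that
\begin{enumerate}[label=(\roman*)]
\item no pinned neighbor of $v$ has home $\gamma$; and
\item the vertices of $U:=N(v)\cap\wt\gamma$ are pinned, and their homes are
distinct colors of $\Theta\sm\{\gamma\}$.
\end{enumerate}
For (i), a pinned neighbor $u$ of $v$ with $g(u)=\gamma$ would lie in $\wt\Theta$
by Lemma~\ref{lem:home}. Then $e_u$ would be an edge of $K$, contrary to the
choice of $\gamma$. For (ii), the edges $e_u$ with $u\in U$ are distinct edges of
the tree $K$ at $\gamma$, and their other ends are the colors
$g(u)\in V(K)\subseteq\Theta$.

Send the vertices of $U$ home. By Lemma~\ref{lem:respect}(a), the resulting
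$L$-coloring respects $P$. By (ii), $v$ now has no neighbor of color $\gamma$.
Recolor $v$ with $\gamma\in L(v)$, and call the new $L$-coloring $f'$. By (i),
$f'$ respects $P$.

If $v\notin\wt\Lambda(f)$ then $|\wt\Lambda(f')|=\mu+1$, contradicting
Lemma~\ref{lem:respect}(b). So $v\in\wt\Phi(f)$, and $f'$ satisfies~\ref{O1}. The
old class of $v$ has lost one vertex, and the other classes of $\Phi$ are
unchanged. By (ii), each class of $\Theta$ has grown by at most one. This
contradicts~\eqref{eq:lex}.
\end{proof}

\subsection*{Finishing the proof of Theorem~\ref{thm:local}}

By Lemmas~\ref{lem:t} and~\ref{lem:dom}, $\Theta$ is dominating in $f$ and its
classes have at most $s+r-1$ vertices. By Lemma~\ref{lem:small}(a), $\Theta$
contains a small set. As $\Lambda$ is a minimal small set, $\Theta=\Lambda$.

Now Lemma~\ref{lem:reduce} applies to $\Lambda$. It gives
$\mu=|\wt\Lambda|<as$, and so $i=0$ by Lemma~\ref{lem:index}. Thus $\mu$ is the
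maximum size of a partial $L$-coloring that uses only colors of $\Lambda$.
Lemma~\ref{lem:reduce} also gives an independent set $I\subseteq V\sm\wt\Lambda$
with
\[
\sum_{\alpha\in\Lambda}|I_\alpha|=\sum_{v\in I}|L(v)\cap\Lambda|
>\sum_{\alpha\in\Lambda}|\wt\alpha|,
\qquad\text{where }I_\alpha:=\{v\in I:\alpha\in L(v)\}.
\]
So $|I_\alpha|>|\wt\alpha|$ for some $\alpha\in\Lambda$. Restrict $f$ to
$\wt\Lambda$, uncolor $\wt\alpha$, and give the color $\alpha$ to all of
$I_\alpha$. This partial $L$-coloring uses only colors of $\Lambda$ and has size
greater than $\mu$. The contradiction proves Theorem~\ref{thm:local}. \qed

\section{Proof of Theorem~\ref{thm:count}}

The recolorings in this section are those of Kierstead and Kostochka~\cite{KK08};
Bernshteyn and Conley~\cite{BC} used the same kind of moves for Borel graphs.
Weights on solo neighbors also appear in~\cite{KK08,KKX}.

Using~\eqref{eq:brooks}, choose an $L$-coloring $f$ that minimizes
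$q(f):=\sum_{\gamma\in\Gamma}|\wt\gamma|^2$. Let $m$ be the largest size of a
class, and put $u:=m-6$. We must show that $(r-2)u<n$, so we may assume $u\ge1$.
If $\gamma$ is reachable from $\beta$ in $H$ then $|\wt\gamma|\ge|\wt\beta|-1$,
since otherwise shifting along a path would decrease $q$.

Let $\Psi$ be the set of colors reachable from a color whose class has size $m$.
Let $\Phi\supseteq\Psi$ be the set of colors reachable from a color whose class
has size at least $m-5$, and put $\Lambda:=\Gamma\sm\Phi$. The classes of $\Psi$
have at least $m-1$ vertices, those of $\Phi$ have at least $u$, and those of
$\Lambda$ have at most $u$. Put
\[
R:=\wt\Psi,\quad B:=\wt\Phi,\quad A:=\wt\Lambda,\quad
b:=|\Psi|,\quad a:=r-|\Phi|.
\]
Then $|R|\ge bu$ and $|B|\ge(r-a)u$. If $a\le0$ then $n\ge ru$, and we are done.
So $1\le a\le r-1$. Every list contains at least $a$ colors of $\Lambda$.

No arc of $H$ leaves $\Phi$. So each $v\in B$ has a neighbor in $\wt\alpha$ for
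every $\alpha\in L(v)\cap\Lambda$, and $\|v,A\|\ge a$. For $y\in R$ put
$e(y):=\|y,A\|-|L(y)\cap\Lambda|\ge0$. As no arc leaves $\Psi$, the vertex $y$
also has a neighbor of each color in $L(y)\cap(\Phi\sm\Psi)$. Hence
\begin{equation}\label{eq:degR}
\|y,R\|\le r-|L(y)\sm\Psi|-e(y)\le b-e(y).
\end{equation}

Call $z\in A$ a \emph{solo neighbor} of $y\in R$ if $f(z)\in L(y)$ and $z$ is the
only neighbor of $y$ with color $f(z)$. Each $y\in R$ has at least $a-e(y)$ solo
neighbors. For $z\in A$, let $S_z$ be the set of those $y\in R$ that have $z$ as a
solo neighbor, and put $Z:=\{z\in A:S_z\ne\emptyset\}$.

\begin{lem}\label{lem:solo}
If $z\in Z$, then \textup{(a)} $\|z,A\|\ge a-1$ and \textup{(b)} $S_z$ is a
clique.
\end{lem}

\begin{proof}
Put $\alpha:=f(z)$. If (a) fails, then $z$ is movable to some $\beta\in\Lambda$.
Move $z$ to $\wt\beta$ and some $y\in S_z$ to $\wt\alpha$. This changes $q$ by at
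most $(2u+1)-(2m-3)<0$, a contradiction.

Suppose $y,y'\in S_z$ are distinct and nonadjacent. Uncolor $z$, and recolor $y$
and $y'$ with $\alpha$. Now at most $r-1$ colors appear on $N(z)$, so $z$ can be
given a color $\beta\in L(z)$ that does not appear there; note that
$\beta\ne\alpha$. The growth of $\wt\alpha$ adds at most $2u+1=2m-11$ to $q$.
Removing $y$ and $y'$ from their old classes subtracts at least $(2m-3)+(2m-5)$,
and putting $z$ in $\wt\beta$ adds at most $2m+1$. So $q$ decreases, a
contradiction.
\end{proof}

Put $k:=a-1$, and for $y\in R$ define
\[
w(y):=e(y)+\sum_{z\,:\,y\in S_z}\frac{k}{|S_z|}.
\]

\begin{lem}\label{lem:weight}
$w(y)\ge k^2/b$ for every $y\in R$.
\end{lem}

\begin{proof}
Put $j:=\max\{e(y)-1,0\}$. By~\eqref{eq:degR}, $j<b$. If $j\ge k$, then
$w(y)\ge k\ge k^2/b$. So suppose $j<k$. The vertex $y$ has at least
$a-e(y)\ge k-j$ solo neighbors. For each of them, $S_z$ is a clique that contains
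$y$ and is colored from $\Psi$. So by~\eqref{eq:degR},
$|S_z|\le\min\{b,\,b+1-e(y)\}=b-j$. Therefore
\[
w(y)\ge j+\frac{(k-j)^2}{b-j}
=\frac{k^2}{b}+\frac{j(b-k)^2}{b(b-j)}\ge\frac{k^2}{b}.\qedhere
\]
\end{proof}

Summing the degrees of the vertices of $A$, and using
Lemmas~\ref{lem:solo}(a) and~\ref{lem:weight}, we get
\[
r|A|\ge\sum_{z\in Z}\|z,A\|+\sum_{v\in B}\|v,A\|
\ge k|Z|+a|B|+\sum_{y\in R}e(y)
=a|B|+\sum_{y\in R}w(y)\ge a|B|+k^2u.
\]
Since $|A|=n-|B|$, $|B|\ge(r-a)u$ and $a\le r-1$,
\[
rn\ge(r+a)(r-a)u+(a-1)^2u=(r^2-2a+1)u>r(r-2)u.
\]
So $(r-2)u<n$, which proves Theorem~\ref{thm:count}. \qed

\section{Concluding remarks}

1. The term $r-1$ in Theorem~\ref{thm:local} has two origins. In
Lemma~\ref{lem:index}, pinning one vertex may uncolor up to $r$ others. In
Lemma~\ref{lem:t}, we may have to go up $r-1$ steps to find a gap in the class
sizes. Neither step detects $K_{r,r}$, so a proof of Conjecture~\ref{conj:list}
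needs a further idea. A natural intermediate goal is to replace $r-1$ in
Theorem~\ref{thm:main} by an absolute constant. Theorem~\ref{thm:count} does this
when $n=O(r^2)$.

2. Condition~\eqref{eq:H} survives the deletion of $s|\Theta|$ or more vertices
together with the colors of $\Theta$. It also survives the deletion of a largest
set colorable from $\Theta$. This is what lets the induction treat frequent and
rare colors together. It would be interesting to know whether, in the generality
of Theorem~\ref{thm:local}, the error has to grow with $r$.

3. Starting from any $L$-coloring, the proof of Theorem~\ref{thm:count} gives a
polynomial-time algorithm, since each recoloring decreases $q\le n^2$. The proof
of Theorem~\ref{thm:local} uses largest partial colorings and does not give one.

4. A list analogue of the Ore-type version of the Hajnal--Szemer\'edi Theorem is
asked for in~\cite{KKX}. Our method does not yield it, even with an additive
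error, because Lemma~\ref{lem:extend} can fail when some vertex has more neighbors
than colors.

\end{document}
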